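\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Wr}{Wr}

\title[Zeros of class coefficients]{On the zeros of class coefficients of Jucys--Murphy elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Counting monotone factorizations of a permutation by the number of Jucys--Murphy elements that they use gives polynomials which govern the Weingarten calculus of Grassmannians. Coulter, Do and Moskovsky conjectured that these polynomials have only real zeros, and made the same conjecture for bipartite maps counted by black vertices. We prove both statements in genus zero, for every cycle type. In particular, the polynomial counting rooted planar maps of a given size by vertices is real-rooted. The proof combines a quadratic induction relation, valid in every genus and for both families, with the theory of stable polynomials. For bipartite maps with one face, we prove real-rootedness and interlacing in every genus.
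\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $J_i=(1\ i)+\dots+(i-1\ i)$ be the Jucys--Murphy elements of the symmetric group $S_d$. A symmetric function of $J_1,\dots,J_d$ is central \cite{Juc}, so the coefficient of a permutation in it depends only on the cycle type. Induction relations for these class coefficients were found by Lassalle \cite{Las} and F\'eray \cite{Fer}. Much of the interest in them comes from matrix integrals, and we are concerned with two instances.
\begin{itemize}
\item The coefficients of $\prod_i (M+J_i)/(N+J_i)$ are the moments of the entries of a uniform random projection of rank $M$ in $\mathbb{C}^N$ \cite{CDM}. Their $1/N$ expansion refines that of the unitary Weingarten function, which is given by complete symmetric functions in the $J_i$ \cite{MN}.
\item The coefficients of $\prod_i(M+J_i)(N+J_i)$ are the moments of Wishart matrices \cite{HSS}. They count bipartite maps with prescribed face degrees.
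\end{itemize}
Keep the connected part of genus $g$ of the coefficient of a permutation of type $\mu$. In each case we get a polynomial in one variable with non-negative integer coefficients, denoted $H_g(\mu;t)$ and $D_g(\mu;t)$ respectively (Definition~\ref{DefPoly}). Up to normalization, $H_g(\mu;1)$ is a monotone Hurwitz number.

\subsection{Previous and new results}
In genus zero and at $t=1$, both quantities are given by product formulas, due to Goulden, Guay-Paquet and Novak \cite{GGN} and to Tutte \cite{Tut62}. As polynomials in $t$ they do not factor in this way. Nevertheless, extensive computations led Coulter, Do and Moskovsky to the following statement.

\begin{conjecture}[\cite{CDM}]\label{Conj}
All zeros of $H_g(\mu;t)$ and of $D_g(\mu;t)$ are real, whenever these polynomials are non-zero. Moreover, the zeros interlace when one part of $\mu$ is increased by one.
\end{conjecture}

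When $g=0$ and $\mu$ has one part, we recover the Narayana polynomials, for which this is classical. The paper \cite{CDM} also treats one part in genus one, and the limit of the zeros of $H_g(\mu;t)$ when $g\to\infty$ with $\mu$ fixed. The conjecture is still listed as open, and extended to a Jack deformation, in \cite{CD}. We know of no earlier result that covers all cycle types in a given genus. Our main theorem does so for the leading order.

\begin{theorem}\label{ThmPlanar}
For every partition $\mu$, all zeros of $H_0(\mu;t)$ and of $D_0(\mu;t)$ are real and non-positive.
\end{theorem}

Some consequences for planar maps and random projections are given in paragraph~\ref{SubCor}. In the other direction, we settle both parts of the conjecture for maps with one face.

\begin{theorem}\label{ThmOneFace}
For all $g\ge0$ and $k\ge 2g+1$, the polynomials $D_g((k);t)$ and $D_g((k+1);t)$ have only real zeros, and these zeros interlace weakly.
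\end{theorem}

These results fall short of the whole of Conjecture~\ref{Conj}. What remains open is listed in section~\ref{SecOpen}.

\subsection{Method}
The two families obey one and the same quadratic induction relation (Theorem~\ref{ThmQuad}). In genus zero its solution is a sum over trees, a form in which the zeros cannot be seen. We mark two parts of $\mu$ and rewrite this sum as a differential operator applied to a single expression $R$ (Proposition~\ref{PropR}). Up to a non-zero factor, $R$ is a sum of complex numbers lying in a common half-plane, so it does not vanish. We then show that the differential operator preserves this property. The last step is in the spirit of the Lieb--Sokal lemma \cite{LS} and of the work of Borcea and Br\"and\'en \cite{BB}.

\subsection{Organization of the paper}
Section~\ref{SecInd} contains the induction relation and the formulas deduced from it. Theorem~\ref{ThmPlanar} is proved in section~\ref{SecZeros} and Theorem~\ref{ThmOneFace} in section~\ref{SecOne}. Section~\ref{SecOpen} discusses the remaining cases.

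\section{Induction relations}\label{SecInd}

\subsection{Definitions and notations}
Throughout, $\mu=(\mu_1,\dots,\mu_n)$ is a list of positive integers with sum $d$, and $\sigma\in S_d$ is a permutation with these cycle lengths. For $S\subset\{1,\dots,n\}$, we write $\mu_S$ for the corresponding sublist and $d_S$ for its sum. The number of cycles of a permutation $\tau$ is $\cyc(\tau)$. The coefficient of $\sigma$ in an element $X$ of the group algebra is $[\sigma]X$. A factorization is \emph{transitive} if its factors generate a transitive subgroup of $S_d$.

\begin{definition}\label{DefPoly}
Let $g\geq 0$ be an integer.
\begin{itemize}
\item $H_g(\mu;t)$ is the sum of $t^{\#\{b_1,\dots,b_r\}}$ over all transitive factorizations $\sigma=(a_1\ b_1)\cdots(a_r\ b_r)$ with $a_i<b_i$, $b_1\le\dots\le b_r$ and $r=d+n+2g-2$.
\item $D_g(\mu;t)$ is the sum of $t^{\cyc(\tau)}$ over all transitive factorizations $\sigma=\tau\tau'$ with $\cyc(\tau)+\cyc(\tau')=d-n+2-2g$.
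\end{itemize}
\end{definition}

These polynomials differ from those of \cite{CDM} by constant factors. By the Riemann--Hurwitz formula, every transitive factorization of either kind is counted for exactly one $g\ge 0$.

We treat the two families together with the help of a sign $\eps=\pm1$. Put
\[
m(\mu)=[\sigma]\prod_{i=1}^d(u+J_i)(w+J_i)\quad\text{if }\eps=1,\qquad
m(\mu)=[\sigma]\prod_{i=1}^d\frac{w+J_i}{u-w-J_i}\quad\text{if }\eps=-1 .
\]
These are rational functions of $u$ and $w$. Define their connected parts $c(\mu)$ by $m(\mu)=\sum_\pi\prod_{S\in\pi}c(\mu_S)$, where $\pi$ runs over the set partitions of $\{1,\dots,n\}$. We have Jucys' identity $\prod_i(u+J_i)=\sum_\tau u^{\cyc(\tau)}\tau$, and the expansion
\[
\frac{w+J_i}{u-w-J_i}=\frac{w}{u-w}\Big(1+\frac uw\sum_{l\ge1}\frac{J_i^{\,l}}{(u-w)^l}\Big).
\]
Every factorization splits in a unique way into transitive factorizations on its orbits. In the monotone case, the relative order of transpositions from different orbits is forced by their larger entries. By induction on $n$, it follows that Definition~\ref{DefPoly} depends only on $\mu$, and that $c(\mu)=\sum_{g\ge0}c_g(\mu)$ with
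\begin{equation}\label{EqCg}
c_g(\mu)=
\begin{cases}
w^{d-n+2-2g}\,D_g(\mu;u/w)&\text{if }\eps=1,\\[4pt]
\dfrac{w^d\,H_g(\mu;u/w)}{(u-w)^{2d+n+2g-2}}&\text{if }\eps=-1 .
\end{cases}
\end{equation}
For $\eps=-1$ the series converges when $|u-w|\ge d$, and the numerators are polynomials. In both cases, $c_g(\mu)$ is homogeneous of degree $\eps d-n+2-2g$.

We use the following known values (see \cite{CDM}). Let
\[
\mathrm{Nar}_k(t)=\sum_{j=1}^k\frac1k\binom kj\binom k{j-1}t^j\quad(k\ge1),\qquad \mathrm{Nar}_0(t)=1 .
\]
Then $D_0((k);t)=\mathrm{Nar}_k(t)$ and $H_0((k);t)=\mathrm{Nar}_{k-1}(t)$. All zeros of the Narayana polynomials are real and non-positive (see \cite{Bra}).

\subsection{A quadratic relation in every genus}
We first recall the link with Wishart matrices \cite{HSS,CDO}.

\begin{lemma}\label{LemLag}
Let $M,N$ be integers with $N\ge d$ and $M-N\ge d$. Let $(x_1,\dots,x_N)\in(0,\infty)^N$ have density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_i x_i^{M-N}e^{-x_i}$. Then
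\[
\E\prod_{i=1}^n\big(x_1^{\eps\mu_i}+\dots+x_N^{\eps\mu_i}\big)=m(\mu)\big|_{u=M,\ w=N}.
\]
\end{lemma}

\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_N\ge N-M$ be integers. The bialternant formula for the Schur function and Andr\'eief's identity give
\[
\E\, s_\lambda(x)=s_\lambda(1^N)\prod_{i=1}^N\frac{\Gamma(M-i+1+\lambda_i)}{\Gamma(M-i+1)} .
\]
Now let $\lambda$ be a partition of $d$, and write $\mathrm{ct}(\square)$ for the content of a box. Apply the formula to $\lambda$ and to $(-\lambda_N,\dots,-\lambda_1)$. This gives
\[
\E\,s_\lambda(x)=s_\lambda(1^N)\prod_{\square\in\lambda}(M+\mathrm{ct}(\square)),\qquad
\E\,s_\lambda(x^{-1})=\frac{s_\lambda(1^N)}{\prod_{\square\in\lambda}(M-N-\mathrm{ct}(\square))}.
\]
Moreover, $p_\mu=\sum_\lambda\chi^\lambda(\sigma)s_\lambda$ and $s_\lambda(1^N)=\frac{\dim\lambda}{d!}\prod_\square(N+\mathrm{ct}(\square))$. The lemma follows, because a symmetric function of the $J_i$ acts on the irreducible representation $\lambda$ by its value on the contents.
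\end{proof}

Set $\Delta f=f(u+1,w)-f(u,w)$ and $\nabla f=f(u,w)-f(u,w-1)$.

\begin{theorem}\label{ThmQuad}
The functions $\tilde c(\mu)=\eps d\,c(\mu)$ satisfy
\begin{equation}\label{EqQuad}
(\eps d+1)\,\tilde c(\mu)=u\,\Delta\tilde c(\mu)+w\,\nabla\tilde c(\mu)+\sum_{S}\Delta\tilde c(\mu_S)\,\nabla\tilde c(\mu_{S^c}),
\end{equation}
where $S$ runs over the non-empty proper subsets of $\{1,\dots,n\}$.
\end{theorem}

\begin{proof}
Both sides are rational functions. It is therefore enough to take $(u,w)=(M,N)$ with integers $N>d$ and $M-N>d$. We work over the ring $\mathbb{R}[\eta_1,\dots,\eta_n]/(\eta_1^2,\dots,\eta_n^2)$. For $z<1$, put
\[
f_a(z)=\int_0^\infty x^ae^{(z-1)x}\prod_{i=1}^n(1+\eta_ix^{\eps\mu_i})\,dx .
\]
Then $f_a'=f_{a+1}$. With $a=M-N$, consider the Wronskian
\[
T_{M,N}=\Wr(f_a,\dots,f_{a+N-1})=\det(f_{a+i+j})_{0\le i,j<N}.
\]
Andr\'eief's identity writes $T_{M,N}$ as an $N$-fold integral. Rescaling the variables by $1-z$ and using Lemma~\ref{LemLag}, we obtain
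\begin{equation}\label{EqLogT}
\log T_{M,N}=\text{const}-MN\log(1-z)+\sum_{S\ne\emptyset}(1-z)^{-\eps d_S}\,c(\mu_S)\prod_{i\in S}\eta_i .
\end{equation}

Recall Jacobi's identity
\[
\Wr\big(\Wr(\mathbf f,\phi),\Wr(\mathbf f,\psi)\big)=\Wr(\mathbf f)\,\Wr(\mathbf f,\phi,\psi).
\]
We apply it to the following three choices of $(\mathbf f;\phi,\psi)$:
\begin{gather*}
(f_a,\dots,f_{a+N-2};\,f_{a+N-1},f_{a+N}),\qquad (f_{a+1},\dots,f_{a+N-1};\,f_a,f_{a+N}),\\
(f_a,\dots,f_{a+N-2};\,1,f_{a+N-1}).
\end{gather*}
Writing $T=T_{M,N}$, we get respectively
\begin{align*}
\Wr(T,T')&=T_{M+1,N+1}\,T_{M-1,N-1},\\
\Wr(T,T_{M+1,N})&=T_{M+1,N+1}\,T_{M,N-1},\\
\Wr(T_{M,N-1},T)&=T_{M+1,N}\,T_{M-1,N-1}.
\end{align*}
Together these give
\[
(\log T)''=\Big(\log\frac{T_{M+1,N}}{T}\Big)'\,\Big(\log\frac{T}{T_{M,N-1}}\Big)' .
\]
Insert \eqref{EqLogT}, set $z=0$ and extract the coefficient of $\eta_1\cdots\eta_n$. The result is \eqref{EqQuad}.
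\end{proof}

\begin{remark}
The three bilinear identities are the classical Toda and quotient-difference relations for Hankel determinants. For $\eps=1$, the planar part of \eqref{EqQuad} is a form of the known equations for bipartite planar maps with two vertex weights \cite{BDG}. For quadrangulations, see also \cite{Lou}.
\end{remark}

\subsection{The leading term}
From now on we write
\[
\partial_1=\eps\,\frac{\partial}{\partial u},\qquad \partial_2=\frac{\partial}{\partial w},\qquad F(\mu)=d\,c_0(\mu),\qquad \Phi_k=F((k)).
\]
The case $\eps=-1$ calls for the following rule, which comes from Euler's identity. Let $\delta=\partial/\partial u+\partial/\partial w$. If $Q$ is a homogeneous polynomial and $f=Q/(u-w)^l$ has degree $-e$, then
\begin{equation}\label{EqNum}
\partial_1f=\frac{eQ+w\,\delta Q}{(u-w)^{l+1}},\qquad \partial_2f=\frac{eQ+u\,\delta Q}{(u-w)^{l+1}}\qquad(\eps=-1).
\end{equation}

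\begin{proposition}\label{PropTree}
\begin{enumerate}
\item For every $k\ge1$, we have $u\,\partial_1^2\Phi_k=w\,\partial_2^2\Phi_k$.
\item Let $a_i$ and $b_i$ denote $\partial_1$ and $\partial_2$ acting on the $i$-th factor of a product. Then
\[
F(\mu)=\mathcal T\,\big(\Phi_{\mu_1}\cdots\Phi_{\mu_n}\big),\qquad \mathcal T=\sum_{T}\ \prod_{\{i,j\}\in T}(a_ib_j+a_jb_i),
\]
where $T$ runs over the trees with vertex set $\{1,\dots,n\}$.
\item The function $F(\mu)$ is not identically zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Replace $(u,w)$ by $(\lambda u,\lambda w)$ in \eqref{EqQuad} and expand as $\lambda\to\infty$.

For $\mu=(k)$, the function $c(\mu)$ has no component of degree $\eps k$. Hence the terms of that degree in \eqref{EqQuad} give (1).

For general $\mu$, take the terms of degree $\eps d-n+2$. By Euler's identity, they give
\begin{equation}\label{EqHJ}
(n-1)F(\mu)=\sum_S\partial_1F(\mu_S)\,\partial_2F(\mu_{S^c}).
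\end{equation}
The sum over trees satisfies the same relation, as one sees by deleting one of the $n-1$ edges. This proves (2).

Suppose that $F(\mu_S)\neq0$. Then $\partial_1F(\mu_S)$ and $\partial_2F(\mu_S)$ are positive for $u>w>0$. For $\eps=1$, this holds because $F(\mu_S)$ has non-negative coefficients and is divisible by $uw$. For $\eps=-1$, it follows from \eqref{EqNum}. So (3) follows from \eqref{EqHJ} by induction.
\end{proof}

\begin{example}
For $\eps=-1$, we have $\Phi_2=2uw/(u-w)^3$, and therefore
\[
F((2,2))=2\,\partial_1\Phi_2\,\partial_2\Phi_2=\frac{8uw(2u+w)(u+2w)}{(u-w)^8}.
\]
Thus $H_0((2,2);t)=2t(2t+1)(t+2)$.
\end{example}

\subsection{A formula with two marked parts}
Assume that $n\ge2$. Introduce two new variables $x,y$, and define a linear map by
\[
\langle x^py^q\,f(u,w)\rangle=\partial_1^p\,\partial_2^q f .
\]
For $1\le i\le n$, set
\[
\alpha_i=\partial_1\Phi_{\mu_i},\quad \beta_i=\partial_2\Phi_{\mu_i},\quad
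\Lambda_i=\frac{\partial_1^2\Phi_{\mu_i}}{w}=\frac{\partial_2^2\Phi_{\mu_i}}{u},\quad \Pi_i=\partial_1\partial_2\Phi_{\mu_i}.
\]
The two expressions for $\Lambda_i$ show that it has no pole along $u=0$ or $w=0$. Since $\alpha_i$ and $\beta_i$ have degree $\eps\mu_i$, Euler's identity gives
\begin{equation}\label{EqEuler}
\mu_i\,\alpha_i=w\,(u\Lambda_i+\eps\Pi_i),\qquad \mu_i\,\beta_i=u\,(\eps w\Lambda_i+\Pi_i).
\end{equation}
We merge the first two parts into an auxiliary index $0$. Put
\[
\Lambda_0=\alpha_1\beta_2+\alpha_2\beta_1,\qquad \Pi_0=u\,\alpha_1\alpha_2+w\,\beta_1\beta_2,
\]
and \emph{define} $\alpha_0$ and $\beta_0$ by \eqref{EqEuler}, with the convention $\mu_0=1$. Finally, put $\Theta_i=y\alpha_i+x\beta_i$. For all $i\ge0$, equation \eqref{EqEuler} implies
\begin{align}
\mu_i\Theta_i&=uw(y+\eps x)\,\Lambda_i+(xu+\eps yw)\,\Pi_i,\label{EqTheta}\\
uw(u-w)\,\Lambda_i&=\mu_i\,(u\alpha_i-\eps w\beta_i).\label{EqLambda}
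\end{align}

\begin{proposition}\label{PropR}
Let $I=\{0,3,4,\dots,n\}$. Set $l_0=\mu_1+\mu_2+\eps$, and $l_i=1$ for $i\ge3$. Then
\[
(d+\eps)\,F(\mu)=\langle R\rangle,\qquad\text{where}\quad R=\sum_{i\in I}l_i\,\Lambda_i\prod_{j\in I\setminus\{i\}}\Theta_j .
\]
\end{proposition}

\begin{proof}
Put $e_{ij}=a_ib_j+a_jb_i$, including for $i=j$. Put $A=\sum_i a_i$, $B=\sum_i b_i$ and $\ell_i=Ba_i+Ab_i$. The Laplacian of the complete graph with edge weights $e_{ij}$ is $\mathrm{diag}(\ell_i)-(e_{ij})$. By the matrix-tree theorem, $\mathcal T$ is its cofactor of index $(1,2)$. The matrix $(e_{ij})$ has rank at most two, so expanding this cofactor gives
\[
\mathcal T=e_{12}\prod_{j\ge3}\ell_j+\sum_{i\ge3}(e_{1i}e_{2i}-e_{12}e_{ii})\prod_{j\ge3,\ j\ne i}\ell_j .
\]
Here
\[
e_{1i}e_{2i}-e_{12}e_{ii}=a_1a_2b_i^2+b_1b_2a_i^2-e_{12}\,a_ib_i .
\]
The operators $A$ and $B$ are $\partial_1$ and $\partial_2$ acting on the whole product, and they commute with all $a_i$ and $b_i$. Proposition~\ref{PropTree} therefore gives
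\begin{equation}\label{EqF}
F(\mu)=\langle \Lambda_0P-\Lambda_0P_\Pi+\Pi_0P_\Lambda\rangle,
\end{equation}
where
\[
P=\prod_{j\ge3}\Theta_j,\qquad P_\Lambda=\sum_{i\ge3}\Lambda_i\prod_{j\ge3,\ j\ne i}\Theta_j,\qquad P_\Pi=\sum_{i\ge3}\Pi_i\prod_{j\ge3,\ j\ne i}\Theta_j .
\]

It remains to remove the minus sign. Let $\omega=xu+\eps yw$. If $f$ is a polynomial in $x,y$ whose coefficients are homogeneous of degree $\eps d-1$ in $(u,w)$, then Euler's identity gives $\langle\omega f\rangle=(d+\eps)\langle f\rangle$. This applies to $\Lambda_0P_\Pi$ and to $\Pi_0P_\Lambda$. Moreover, by \eqref{EqTheta},
\[
\omega P_\Pi=(d-\mu_1-\mu_2)P-uw(y+\eps x)P_\Lambda .
\]
Multiplying \eqref{EqF} by $d+\eps$, we obtain
\[
(d+\eps)F(\mu)=\big\langle l_0\Lambda_0P+\big(uw(y+\eps x)\Lambda_0+\omega\Pi_0\big)P_\Lambda\big\rangle .
\]
The factor in front of $P_\Lambda$ is $\Theta_0$, by \eqref{EqTheta}.
\end{proof}

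Note that $d+\eps$ and all the $l_i$ are positive.

\section{Zeros in genus zero}\label{SecZeros}

\subsection{Stable polynomials}
Let $\HH$ be the open upper half-plane. A complex polynomial is \emph{stable} if it does not vanish when all its variables lie in $\HH$. We use the following standard facts; see \cite{Wag}.
\begin{enumerate}
\item[(S1)] The following operations send a stable polynomial to a stable polynomial or to zero:
\begin{itemize}
\item applying $\sum_i c_i\,\partial/\partial z_i$ with all $c_i\ge0$;
\item giving a real value to a variable, or identifying two variables;
\item replacing $f(z,\dots)$ by $z^{\deg_zf}f(-1/z,\dots)$.
\end{itemize}
As a consequence, if $\sum_i z^if_i$ is stable, then each $f_i$ and each $f_i+zf_{i+1}$ is stable or zero.
\item[(S2)] (Laguerre) Let $f(u,w)$ be a binary form of positive degree, with $f(t,1)\neq0$ for $t\in\HH$. Then $t'f_u(t,1)+f_w(t,1)\ne0$ for all $t,t'\in\HH$.
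\item[(S3)] (Hurwitz) A limit of stable polynomials of bounded degree is stable or zero.
\item[(S4)] The homogenization of a stable polynomial with non-negative coefficients is stable \cite[Theorem 4.5]{BBL}.
\end{enumerate}

\begin{definition}
A \emph{form} is a homogeneous polynomial $f$ in $(x,y)$ whose coefficients are homogeneous functions of $(u,w)$, all of the same degree. For $\eps=1$, these coefficients must be polynomials. For $\eps=-1$, they must be polynomials divided by a power of $u-w$, and their degree must be non-positive. A form is \emph{stable} if it does not vanish at $(x,y;u,w)=(1,s;t,1)$ for any $s,t\in\HH$.
\end{definition}

The expression $R$ is a form, of degree $n-2$ in $(x,y)$ and of degree $\eps d$ in $(u,w)$.

\begin{lemma}\label{LemBracket}
If $f$ is a stable form, then $\langle f\rangle$ is a stable form or zero.
\end{lemma}

\begin{proof}
Let $p$ be the degree of $f$ in $(x,y)$, and let $\mathcal K=\partial_x\partial_1+\partial_y\partial_2$. Then $\mathcal K^pf=p!\,\langle f\rangle$. So it suffices to prove that, for $p\ge1$, the form $\mathcal Kf$ is stable or zero.

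Let $\eps=1$. If $f$ has degree $0$ in $(u,w)$, then $\mathcal Kf=0$. Otherwise, two applications of (S2) show that
\[
\big[(\partial_x+s'\partial_y)(t'\partial_u+\partial_w)f\big](1,s;t,1)
\]
is a stable polynomial in $(s,t,s',t')$. Apply $\partial_{s'}+\partial_{t'}$ and set $s'=t'=0$. We obtain $(\mathcal Kf)(1,s;t,1)$, which is stable or zero by (S1).

Let $\eps=-1$. Write $f=Q/(u-w)^l$, and let $-e\le0$ be the degree of $f$ in $(u,w)$. By \eqref{EqNum}, the numerator of $\mathcal Kf$ is
\[
\widehat Q=e\,(Q_x+Q_y)+w\,\delta Q_x+u\,\delta Q_y .
\]
The map $\zeta\mapsto(\zeta-1)/\zeta$ is a bijection of $\HH$. By homogeneity and (S2), the polynomial
\[
q(\zeta',\zeta,s)=\big[\zeta'Q_x+(\zeta'-1)Q_y\big](1,s;\zeta-1,\zeta)
\]
is therefore stable. Apply $e\,\partial_{\zeta'}+\partial_\zeta$ to it and set $\zeta'=\zeta$. We obtain $\widehat Q(1,s;\zeta-1,\zeta)$, which is stable or zero by (S1). By homogeneity again, the same is true of $\mathcal Kf$.
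\end{proof}

\subsection{Admissible pairs}
In this paragraph and the next, we fix $t\in\HH$ and evaluate all functions at $(u,w)=(t,1)$. Consider the sector
\[
\Gamma=\{\lambda t+\lambda' : \lambda,\lambda'\ge0\},\qquad\Gamma^*=\Gamma\setminus\{0\}.
\]
Its angle is less than $\pi$. Hence $\Gamma^*$ is closed under addition, and it is also closed under $z\mapsto t/z$.

\begin{lemma}\label{LemStar}
If $\gamma,\gamma'\in\Gamma$, then $t+\gamma\gamma'\neq0$ and
\[
\gamma*\gamma':=\frac{t\,(\gamma+\gamma')}{t+\gamma\gamma'}\in\Gamma .
\]
This number is non-zero unless $\gamma=\gamma'=0$.
\end{lemma}

\begin{proof}
The statement is clear if $\gamma$ or $\gamma'$ is zero. Otherwise,
\[
\frac{t+\gamma\gamma'}{\gamma+\gamma'}=\frac{t}{\gamma+\gamma'}+\frac{t}{t/\gamma+t/\gamma'}\in\Gamma^*,
\]
and we apply $z\mapsto t/z$.
\end{proof}

\begin{definition}
A pair of complex numbers is \emph{admissible}, with parameter $\gamma\in\Gamma$, if it equals $\nu\cdot(\gamma+1,\gamma+t)$ for some $\nu\ne0$.
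\end{definition}

If $(\alpha,\beta)$ is admissible, then $\alpha\neq 0$ and $\beta/\alpha=t/(\gamma*1)\in\Gamma^*$.

\begin{lemma}\label{LemAdm}
For $1\le i\le n$, the pair $(\alpha_i,\beta_i)$ is admissible.
\end{lemma}

\begin{proof}
Write $k=\mu_i$. The Narayana polynomials have real non-positive zeros, so the numerator of $\Phi_k$ is a product of linear forms with non-negative coefficients.

Let $\eps=1$. By Rolle's theorem, the same holds for $G=\partial_1\Phi_k$, say $G=\prod_{j=1}^k(p_ju+q_jw)$. One of the factors is a multiple of $w$. Set
\[
X=\sum_j\frac{p_j^2}{|p_jt+q_j|^2},\qquad Y=\sum_j\frac{p_jq_j}{|p_jt+q_j|^2},\qquad Z=\sum_j\frac{q_j^2}{|p_jt+q_j|^2}.
\]
Then $G_u/G=X\bar t+Y$ and $G_w/G=Y\bar t+Z$. The latter is non-zero because $Z>0$. Using $X|t|^2+2Y\,\mathrm{Re}\,t+Z=k$, we find
\[
\gamma:=\frac{t\,G_u}{G_w}=\frac{kY\,t+(XZ-Y^2)\,|t|^2}{|Y\bar t+Z|^2}.
\]
By the Cauchy--Schwarz inequality, $\gamma\in\Gamma$. Since $G_u=\Lambda_i$ and $G_w=\Pi_i$, equation \eqref{EqEuler} reads $k(\alpha_i,\beta_i)=G_w\cdot(\gamma+1,\gamma+t)$.

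Let $\eps=-1$. Write $\Phi_k=Q/(u-w)^{2k-1}$ with $Q=\prod_{j=1}^k(p_ju+q_jw)$. Then
\[
t\,\frac{\delta Q}{Q}=\sum_j(p_j+q_j)\frac{t}{p_jt+q_j}\in\Gamma^*,
\]
so $Q/\delta Q\in\Gamma^*$. By \eqref{EqNum}, the pair $(\alpha_i,\beta_i)$ is admissible with parameter $(k-1)Q/\delta Q$.
\end{proof}

The reason for merging two parts as we did is that admissibility survives.

\begin{lemma}\label{LemMerge}
The pair $(\alpha_0,\beta_0)$ is admissible. If $\eps=1$, its parameter is non-zero.
\end{lemma}

\begin{proof}
Let $\eps=1$, and put $r_i=\beta_i/\alpha_i\in\Gamma^*$ for $i=1,2$. Then
\[
\Lambda_0=\alpha_1\alpha_2(r_1+r_2),\qquad\Pi_0=\alpha_1\alpha_2(t+r_1r_2)\ne0 .
\]
Hence $\gamma_0=t\Lambda_0/\Pi_0=r_1*r_2$ lies in $\Gamma^*$, and $(\alpha_0,\beta_0)=\Pi_0\cdot(\gamma_0+1,\gamma_0+t)$.

Let $\eps=-1$. Write $(\alpha_i,\beta_i)=\nu_i(\gamma_i+1,\gamma_i+t)$ for $i=1,2$, and put $\Xi=t+\gamma_1\gamma_2$ and $\Sigma=\gamma_1+\gamma_2$. Expanding the definitions, we get
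\[
\Lambda_0=\nu_1\nu_2\big(2\,\Xi+(1+t)\Sigma\big),\qquad \Pi_0=\nu_1\nu_2\big((1+t)\,\Xi+2t\Sigma\big).
\]
Therefore
\[
(\alpha_0,\beta_0)=\big(t\Lambda_0-\Pi_0,\ t\Pi_0-t\Lambda_0\big)=(t-1)\,\nu_1\nu_2\,\Xi\cdot(\gamma_0+1,\gamma_0+t),
\]
with $\gamma_0=t\Sigma/\Xi=\gamma_1*\gamma_2$. We conclude by Lemma~\ref{LemStar}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proposition}\label{PropStable}
The form $R$ is stable.
\end{proposition}

\begin{proof}
Take $(x,y)=(1,s)$ with $s\in\HH$. For $i\in I$, let $\gamma_i$ be the parameter of $(\alpha_i,\beta_i)$, and let $r_i=\beta_i/\alpha_i\in\Gamma^*$. Then $\Theta_i=\alpha_i(s+r_i)\neq0$. By \eqref{EqLambda},
\[
R=\frac{\prod_{i\in I}\Theta_i}{t(t-1)}\ \sum_{i\in I}l_i\,\mu_i\,\chi_i,\qquad \chi_i=\frac{t-\eps r_i}{s+r_i}.
\]
The coefficients $l_i\mu_i$ are positive. So it suffices to show that $\chi_0\neq0$, and that all non-zero $\chi_i$ lie in one open half-plane bounded by a line through the origin.

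Let $\eps=-1$. The map $r\mapsto(t+r)/(s+r)$ has neither a zero nor a pole in the closed upper half-plane, including infinity. It therefore sends this half-plane onto a closed disc, or a point, that does not contain $0$. All the $\chi_i$ lie in this set, which proves the claim.

Let $\eps=1$. Substitute $r_i=(\gamma_i+t)/(\gamma_i+1)$. We find that $\chi_i=0$ if $\gamma_i=0$, and that otherwise
\[
\chi_i=\frac{t(t-1)}{L(t/\gamma_i)},\qquad\text{where } L(\rho)=t(s+1)+(s+t)\rho .
\]
In particular $\chi_0\ne0$, by Lemma~\ref{LemMerge}. The affine map $L$ has no zero on $\Gamma$. Indeed, $L(0)\neq0$, and for $\gamma\in\Gamma^*$ we have
\[
L(t/\gamma)=\frac t\gamma\,(\gamma+1)\Big(s+\frac{\gamma+t}{\gamma+1}\Big),
\]
where the last factor lies in $\HH$. Thus $L(\Gamma)$ is a closed convex set that does not contain $0$. It lies in an open half-plane bounded by a line through the origin. The same is then true of its image under $z\mapsto t(t-1)/z$, and this image contains all non-zero $\chi_i$.
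\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmPlanar}]
For $n=1$, the polynomials are Narayana polynomials. Let $n\ge2$. By Propositions~\ref{PropR} and~\ref{PropStable} and Lemma~\ref{LemBracket}, the form $F(\mu)$ is stable or zero. By Proposition~\ref{PropTree}(3), it is not zero. Hence, by \eqref{EqCg}, neither $D_0(\mu;t)$ nor $H_0(\mu;t)$ vanishes on $\HH$. Their coefficients are real, so all their zeros are real. The coefficients are non-negative, so no zero is positive.
\end{proof}

\subsection{Consequences}\label{SubCor}

\begin{corollary}\label{CorCons}
\begin{enumerate}
\item The coefficients of $H_0(\mu;t)$ and of $D_0(\mu;t)$ are log-concave, without internal zeros, and therefore unimodal.
\item Let $n\ge1$. The sum of $t^{\#\text{vertices}}$ over all rooted planar maps with $n$ edges has only real zeros. Hence the number of vertices of a uniform such map is distributed as a sum of independent Bernoulli variables.
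\item Let $P$ be a uniform random orthogonal projection of rank $\xi N$ in $\mathbb{C}^N$. To each cycle of $\sigma$ attach the product of the entries $P_{i,\sigma(i)}$ along it. The coefficient of $N^{2-d-n}$ in the joint cumulant of these $n$ products is a polynomial in $\xi$ whose zeros all lie in $[0,1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) follows from Newton's inequalities.

For (2), the polynomial $D_0((2,\dots,2);t)$ counts, up to a constant factor, rooted planar bipartite quadrangulations with $n$ faces by black vertices. Tutte's bijection \cite{Tut63} sends them to rooted planar maps with $n$ edges, and black vertices become vertices. A probability generating polynomial with real zeros is a product of Bernoulli generating polynomials.

For (3), we have
\[
\E\prod_iP_{i,\sigma(i)}=[\sigma]\prod_i\frac{\xi N+J_i}{N+J_i}
\]
by \cite{CDM}. Take $\eps=-1$, $w=\xi N$ and $u-w=-N$ in \eqref{EqCg}. The coefficient in question is then $\pm\xi^dH_0(\mu;1-1/\xi)$. A zero $t\le0$ of $H_0$ gives $\xi=1/(1-t)\in(0,1]$, and the only other possible zero is $\xi=0$.
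\end{proof}

\section{One face, any genus}\label{SecOne}

In this section $\eps=1$. We start from a product formula for the generating series of one-face bipartite maps. It is equivalent to classical formulas (see \cite{Adr,CMOS}), and we derive it here from Theorem~\ref{ThmQuad}. We then interpret its factors as solutions of a Sturm--Liouville equation in which the genus is marked by a parameter of the potential.

Let $Y(u,h)=y(1)$, where $y$ is the solution of
\[
y''(x)=q(x)\,y(x),\qquad q(x)=\frac h4+\frac ux,\qquad y(0)=0,\quad y'(0)=1 .
\]
Iterating the equation $y(x)=x+\int_0^x(x-x')q(x')y(x')\,dx'$ gives
\begin{equation}\label{EqDyson}
Y(u,h)=\sum_{l\ge0}\ \int_{0<x_1<\dots<x_l<1}x_1(x_2-x_1)\cdots(x_l-x_{l-1})(1-x_l)\prod_{i=1}^l q(x_i)\,dx_i .
\end{equation}
The term $l=0$ equals $1$. The coefficient of each monomial in $u$ and $h$ is the integral of a positive, bounded and continuous function on the open simplex.

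\begin{lemma}\label{LemY}
We have
\[
uw\,Y(u,h)\,Y(w,h)=\sum_{k\ge1}\sum_{g\ge0}\frac{h^g\,c_g((k))}{k!\,(k-1)!}.
\]
\end{lemma}

\begin{proof}
Let $u^{\overline j}=u(u+1)\cdots(u+j-1)$ and $w^{\underline i}=w(w-1)\cdots(w-i+1)$. The products $u^{\overline j}w^{\underline i}$ form a basis of eigenvectors of $u\Delta+w\nabla$, with eigenvalues $i+j$. By Theorem~\ref{ThmQuad}, only those with $i+j=k+1$ occur in $c((k))$. Their coefficients can be read from $c_0((k))$, so they are the Narayana numbers
\[
\frac{k!\,(k-1)!}{j!\,(j-1)!\,i!\,(i-1)!}.
\]
It follows that
\[
\sum_{k\ge1}\frac{c((k))\,z^{k+1}}{k!\,(k-1)!}=uw\,z^2\,{}_1F_1(1+u;2;z)\,{}_1F_1(1-w;2;-z).
\]
By Kummer's transformation, the right-hand side equals $uw\,y_u(z)\,y_w(z)$, where $y_u(z)=ze^{-z/2}\,{}_1F_1(1+u;2;z)$. This function solves Whittaker's equation $y''=(1/4+u/z)\,y$, with $y(0)=0$ and $y'(0)=1$. After rescaling, $y_u(z)=z\,Y(uz,z^2)$. Since $c_g((k))$ is homogeneous of degree $k+1-2g$, the lemma follows.
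\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmOneFace}]
By Lemma~\ref{LemY} and \eqref{EqDyson}, for $k\ge2g+1$ the polynomial $D_g((k);t)$ is non-zero and has degree $k-2g$.

We approximate $Y$ by stable polynomials. For $L\ge2$, define
\[
y_0=0,\qquad y_1=\frac1L,\qquad y_{i+1}=\Big(2+\frac{q(i/L)}{L^2}\Big)y_i-y_{i-1}\quad(1\le i<L),
\]
and put $Y_L(u,h)=y_L$. Equivalently,
\[
y_i=\frac iL+\frac1L\sum_{0<j<i}\frac{i-j}{L}\,q(j/L)\,y_j .
\]
So $Y_L$ is obtained from \eqref{EqDyson} by replacing each integral with its Riemann sum of mesh $1/L$. It has non-negative coefficients, and it converges to $Y$ coefficientwise. If $u,h\in\HH$, then each $q(i/L)$ lies in $\HH$. By induction on $i$, we get $y_i\neq0$ and $y_{i+1}/y_i\in\HH$. Hence $Y_L$ is stable.

By (S1), the coefficient of $h^g$ in $uw\,Y_L(u,h)Y_L(w,h)$ is stable or zero. Let $G_{L,v}(u,w)$ be its homogeneous component of degree $v$. By (S4) and (S1), the polynomial $G_{L,v+1}(t,1)+z\,G_{L,v}(t,1)$ is stable or zero. Take $v=k+1-2g$ and let $L\to\infty$. By (S3) and Lemma~\ref{LemY}, after multiplying $z$ by a positive constant, we find that
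\[
D_g((k+1);t)+z\,D_g((k);t)
\]
is stable in $(t,z)$. By (S1), both polynomials are stable, so their zeros are real. Moreover, the quotient $D_g((k+1);t)/D_g((k);t)$ has non-negative imaginary part on $\HH$. A real rational function with this property has simple, real and alternating zeros and poles. This is the required weak interlacing.
\end{proof}

\section{Towards higher genus and a continuous deformation?}\label{SecOpen}

Apart from the cases recalled in the introduction, the following parts of Conjecture~\ref{Conj} remain open:
\begin{itemize}
\item the interlacing statement, when $\mu$ has several parts;
\item real-rootedness in positive genus, when $\mu$ has several parts;
\item both statements for $H_g((k);t)$ with $g\ge2$.
\end{itemize}
Our argument does not give interlacing in genus zero because the operator of Lemma~\ref{LemBracket} does not commute with multiplication by $u$ or $w$. As a result, it does not compare forms of different degrees. In positive genus, Theorem~\ref{ThmQuad} still holds, but we have no analogue of Proposition~\ref{PropR}.

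F\'eray \cite{Fer} conjectured an induction relation for a deformation of the class coefficients by the Jack parameter $\alpha=1+b$. It was proved by Bonzom, Chapuy and Do{\l}\k{e}ga \cite{BCD}. Coulter and Do \cite{CD} then deformed the polynomials $H_g$ in the same way, the case $b=1$ corresponding to real Grassmannians, and conjectured that the zeros remain real. The genus zero terms of their polynomials do not depend on $b$, so Theorem~\ref{ThmPlanar} proves that conjecture in genus zero as well. The first case in which $b$ appears is genus $1/2$. It is not covered by Theorem~\ref{ThmQuad}, whose proof relies on a determinantal structure specific to $b=0$.

\end{document}
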